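# Uniform Asymptotics of Field Commutators for Einstein-Rosen Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known semiclassical expansions of the vacuum field commutator for Einstein-Rosen waves change form between causal regions and diverge on the light cones. We obtain an expansion to all orders whose remainder is bounded uniformly through the cones, through their focus on the symmetry axis, and for all times. The only large parameter required is the radial separation in Planck units. The cones acquire a width $\sqrt{4Gt}$, and we find their profiles. On the direct cone the commutator tends to one quarter of the classical jump; it grows as $\log(1/G)$ on the reflected cone and as $G^{-1/4}$ at the focus. We also treat all states of bounded energy, and coherent states of classical amplitude. In the latter the large oscillation on the axis disappears and a nonlocal classical term survives.

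## I. Introduction

Einstein-Rosen waves [1,2], the linearly polarized cylindrical solutions of the vacuum Einstein equations, form one of the few gravitational field theories whose quantum dynamics is known exactly [3]. Their physical Hamiltonian is a bounded function of a free one, so questions about quantum causality reduce to questions about explicit integrals. The model is also a source of unexpectedly large quantum gravity effects [4].

Barbero, Mena Marugán and Villaseñor computed the field commutator in [5] and analyzed its vacuum expectation value in [6]. For distances much larger than the Planck length they found the leading terms in each region bounded by the light cones, and separately on the axis. There they discovered an oscillation whose amplitude does not decrease with $G$. Later work dealt with cut-offs [7], matter [8], and coherent states and $n$-point functions [9]. The expansions of [6,7] hold at fixed points away from the cones. They diverge on the cones, where the exact commutator is finite, and the formulas off the axis do not reduce to those on it. They therefore miss the region where the smearing of the cones takes place. The study of other matrix elements was left open in [6].

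Here we address both problems. We show that the vacuum commutator is the ordinary perturbation series plus one explicit correction for each cone, to all orders and with a uniform remainder. This determines the structure of the cones and connects the behaviors on and off the axis. We then extend the analysis to excited states and to the classical limit around an arbitrary wave profile of bounded frequency.

Several ingredients come from earlier work. The Mellin-Barnes representation is that of [6], where it served to study the time dependence. Parabolic cylinder functions are the usual tool when a saddle point meets a branch point [10], and our change of variable is analogous to Temme's for the incomplete gamma function [11]. Gaussian smearing of light cones by metric fluctuations goes back to Ford [12] and has recently been studied perturbatively [13,14]. A width equal to the geometric mean of the Planck length and the distance was found in $\kappa$-Minkowski space [15]. Nonlocal commutators caused by gravitational dressing are discussed in [16]. To our knowledge, Theorems 1–4 below are new.

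Section II states the results and discusses their meaning. Section III contains the proofs. The conclusions are followed by two appendices with auxiliary computations.

## II. The field commutator

We set $c=\hbar=1$ and $\epsilon=4G$, where $G$ is the effective gravitational constant, a length. The model is defined on a Fock space with $[\hat A(k),\hat A^\dagger(k')]=\delta(k-k')$ and free Hamiltonian $\hat H_0=\int_0^\infty dk\,k\hat A^\dagger(k)\hat A(k)$. The physical Hamiltonian is $E(\hat H_0)$, with $E(k)=(1-e^{-\epsilon k})/\epsilon$. Writing $\hat\Omega=e^{-\epsilon\hat H_0}$, the field at physical time $t$ is [5]

$$
\hat\psi_E(R,t)=\sqrt\epsilon\int_0^\infty dk\,J_0(Rk)\big[\hat A_E(k,t)+\hat A_E^\dagger(k,t)\big],\qquad \hat A_E(k,t)=e^{-itE(k)\hat\Omega}\hat A(k).
$$

We study

$$
\hat C=\frac1{8iG}\big[\hat\psi_E(R_1,t_1),\hat\psi_E(R_2,t_2)\big],\qquad t=t_2-t_1\ge0,
$$

defined by cutting off the $k$ integrals and removing the cut-off in matrix elements. Its vacuum expectation value $C(t)$ is symmetric in the radii, and we take $R_2<R_1$. In the variables $\lambda=R_1/4G$, $\rho=R_2/R_1$ and $\tau=t/R_1$ of [6],

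$$
C(t)=\frac{\Im W}{R_1},\qquad W(\lambda,\rho,\tau)=\int_0^\infty dk\,J_0(k)J_0(\rho k)\,e^{i\tau\lambda(1-e^{-k/\lambda})}.\tag{1}
$$

The free counterpart of $W$ is [17]

$$
U(\sigma)=\int_0^\infty dk\,J_0(k)J_0(\rho k)e^{i\sigma k}=
\begin{cases}(1-\sigma^2)^{-1/2},&\rho=0,\\[1mm] Q_{-1/2}(\xi)/(\pi\sqrt\rho),&\rho>0,\end{cases}
\qquad \xi=\frac{1+\rho^2-\sigma^2}{2\rho}.\tag{2}
$$

It is holomorphic off the real half-lines $|\sigma|\ge1-\rho$, on which we take boundary values from above. Its positive singular points $x$ are the light cones. For $\rho>0$ these are the direct cone $x=1-\rho$ and the cone $x=1+\rho$ reflected by the axis. For $\rho=0$ they merge at $x=1$. We treat both cases together by setting

$$
\begin{array}{llll}
\rho=0:&\mu=\tfrac12,&S_\mu(v)=\sqrt\pi\,(-iv)^{-1/2},&h=\lambda^{1/4},\\[1mm]
\rho>0:&\mu=1,&S_\mu(v)=-\log(-iv),&h=1+\log\lambda .
\end{array}
$$

The local behavior of the Legendre functions gives, near each $x$,

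$$
U(\sigma)=u_x(\sigma)S_\mu(\sigma-x)+\text{(holomorphic)},\tag{3}
$$

$$
u_1=\frac{e^{i\pi/4}}{\sqrt{\pi(1+\sigma)}},\qquad u_{1-\rho}=\frac{P_{-1/2}(\xi)}{2\pi\sqrt\rho},\qquad u_{1+\rho}=\frac{iP_{-1/2}(-\xi)}{2\pi\sqrt\rho}.
$$

Throughout, $L=\log(2+\tau)$, $\Theta$ is the step function, and $(\mu)_k$ is the Pochhammer symbol.

### A. Asymptotic behavior in $\lambda$: a uniform expansion

Perturbation theory amounts to expanding the exponential in (1) as $e^{i\tau k}\sum_n\lambda^{-n}p_n(\tau,k)$, with polynomials $p_n$. Its partial sums are

$$
W_N^{\rm pert}=\sum_{n<N}\lambda^{-n}\,p_n(\tau,-i\partial_\sigma)U(\sigma)\Big|_{\sigma=\tau}=U(\tau)+\frac{i\tau}{2\lambda}U''(\tau)+\cdots.\tag{4}
$$

Each order is more singular on the cones than the previous one. To describe what is missing, define

$$
\phi(\sigma)=\tau-\sigma+\sigma\log\frac\sigma\tau,\qquad y(\sigma)={\rm sgn}(\sigma-\tau)\sqrt{2\phi(\sigma)},
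$$

$$
\ell_x=\log\frac\tau x,\qquad\eta_x=-y(x),\qquad\zeta_x=\sqrt\lambda\,\eta_x .
$$

For $0<\nu<2n+1$ and $\zeta\ne0$ we introduce the transition functions

$$
\Lambda_{\nu,n}(\zeta)=\lim_{s\to0^+}\int_0^\infty\frac{du}{u^\nu}\,e^{i\zeta u-su^2}q_n(u),\qquad q_n(u)=e^{-iu^2/2}-\sum_{m<n}\frac{(-iu^2/2)^m}{m!}.\tag{5}
$$

For noninteger $\nu$, this is the parabolic cylinder function $\Gamma(1-\nu)e^{i\pi(\nu-1)/4}e^{i\zeta^2/4}D_{\nu-1}(-e^{i\pi/4}\zeta)$ plus finitely many powers of $\zeta$. Integer values of $\nu$ follow as limits.

Let $c_j=1,\frac1{12},\frac1{288},\dots$ be the Stirling coefficients, and put $a_j(\sigma)=c_j(i\sigma)^{-j}\sigma^{-1/2}$. For an increasing local coordinate $v$ that vanishes at $\sigma=x$, set

$$
\beta_{x,j,k}=\frac{(\mu)_k}{k!}(-i\partial_v)^k\left[a_j(\sigma)\,u_x(\sigma)\Big(\frac{\sigma-x}{v}\Big)^{\mu-1}\frac{d\sigma}{dv}\right]_{v=0}.\tag{6}
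$$

We write $\beta$ when $v=y(\sigma)+\eta_x$, and $\tilde\beta$ when $v=[\phi(x)-\phi(\sigma)]/\ell_x$. Given $0<\delta\le\frac12$, the correction attached to the cone $x$ is $\mathcal E_x=0$ for $\tau\le\delta/2$, and

$$
\mathcal E_x=\sum_{j<N}\ \sum_{k<2(N-j)}\beta_{x,j,k}\,\lambda^{(1-\mu-k)/2-j}\,\Lambda_{\mu+k,N-j}(\zeta_x),\qquad\delta/2<\tau\le4,\tag{7}
$$

$$
\mathcal E_x=\sqrt{2\pi\lambda}\;e^{i\zeta_x^2/2-i\pi/4}\sum_{j+k<N}\tilde\beta_{x,j,k}\,\lambda^{-j}(\lambda\ell_x)^{-\mu-k},\qquad\tau>4.\tag{8}
$$

Both cones lie in the interior of the range covered by (7).

**Theorem 1.** *Let $N\ge1$, and let $\rho=0$ or $\delta\le\rho\le1-\delta$. There is a constant $c$, depending only on $N$ and $\delta$, such that for all $\lambda\ge1$ and all $\tau\ge0$*

$$
\Big|W-W_N^{\rm pert}-\sum_x\mathcal E_x\Big|\le c\,\frac{h}{\lambda^N L^\mu}.\tag{9}
$$

*At $\tau=x$ the singularities of the terms cancel, and the approximation is understood as its finite limit. At lowest order a single formula holds for all $\tau>0$:*

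$$
W=U(\tau)+\lambda^{\frac{1-\mu}2}\sum_x\frac{u_x(x)}{\sqrt x}\Big(\frac{\eta_x}{\ell_x}\Big)^{\mu}\Lambda_{\mu,1}(\zeta_x)+O\bigg(\frac1{L^\mu}\Big[\frac h\lambda+\lambda^{-\mu/2}\sum_x(1+|\zeta_x|)^{\mu-2}\Big]\bigg).\tag{10}
$$

We will see that $h$ is the order of the peak value of $W$, and $L^{-\mu}$ is its rate of decay at late times. Thus (9) has no loss on the cones or as $\tau\to\infty$.

Away from the cones one uses, for $0<\nu\le2$ and $|\zeta|\ge1$,

$$
\Lambda_{\nu,1}(\zeta)=\Theta(\zeta)\sqrt{2\pi}\,e^{i\zeta^2/2-i\pi/4}\,\zeta^{-\nu}\big[1+O(\zeta^{-2})\big]+O(|\zeta|^{\nu-3}).\tag{11}
$$

On the axis this gives the oscillation $e^{i\lambda(\tau-1-\log\tau)}/\sqrt{\log\tau}$ of [6] for $\tau>1$. For $\tau<1$, the second term of (4) gives the tail $\tau(1+2\tau^2)/[2\lambda(1-\tau^2)^{5/2}]$ found there. Off the axis, each cone with $x<\tau$ contributes an oscillation of modulus $(2\pi\lambda\rho x)^{-1/2}/\ell_x$ and phase $\lambda[\tau-x(1+\ell_x)]\mp\pi/4$. This agrees with the formula of [6] for $\tau>1+\rho$, and corrects a sign in the phase printed there for the region between the cones.

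### B. Behavior on the cones: the smearing profiles

Near a cone, $\zeta_x\simeq(t-xR_1)/\sqrt{4Gt}$. The cone is therefore spread over a time $\sqrt{4Gt}$, much longer than the Planck time. For bounded $\zeta=\zeta_x$, Eq. (10) yields the following profiles (Appendix I).

On the axis,

$$
W=\frac{\lambda^{1/4}}{\sqrt2}\,e^{i\pi/8+i\zeta^2/4}D_{-1/2}(-e^{i\pi/4}\zeta)+O(\lambda^{-1/4}).\tag{12}
$$

On the direct cone,

$$
\Im W=\frac1{2\pi\sqrt\rho}\left[\frac\pi2+\int_0^\infty\frac{du}u\sin\Big(\zeta u-\frac{u^2}2\Big)\right]+O\Big(\frac h{\sqrt\lambda}\Big).\tag{13}
$$

On the reflected cone, with $\gamma_E$ denoting Euler's constant,

$$
\Im W=\frac1{2\pi\sqrt\rho}\left[\frac12\log\frac{2^{11}e^{\gamma_E}\rho^2\lambda}{(1+\rho)^3}+\int_0^\infty\frac{du}u\Big(\cos\Big(\zeta u-\frac{u^2}2\Big)-\cos\frac{u^2}2\Big)\right]+O\Big(\frac h{\sqrt\lambda}\Big).\tag{14}
$$

At $\zeta=0$, Eq. (12) gives

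$$
\Im W\simeq\frac{\Gamma(1/4)\sin(\pi/8)}{2^{5/4}\sqrt\pi}\,\lambda^{1/4},
$$

while (13) gives $1/(8\sqrt\rho)$. The free commutator jumps by $1/(2\sqrt\rho)$ across the direct cone. The quantum value on the cone is thus one quarter of the jump, rather than the half that a symmetric smoothing would produce.

### C. Uniformity in $\rho$: the neighborhood of the axis

The restriction on $\rho$ can be removed at the cost of one angular integral. Let $W_N^{\rm ax}(\lambda,\tau)$ be the approximation in (9) for $\rho=0$ and $\delta=\frac12$, and let $r=(1+\rho^2-2\rho\cos\theta)^{1/2}$.

**Theorem 2.** *For $0\le\rho<1$, $\tau\ge0$ and $d=\lambda(1-\rho)=(R_1-R_2)/4G\ge1$,*

$$
\left|W-\frac1\pi\int_0^\pi\frac{d\theta}r\,W_N^{\rm ax}\Big(\lambda r,\frac\tau r\Big)\right|\le\frac{c}{d^{\,N-1/4}\sqrt L},\tag{15}
$$

*where $c$ depends only on $N$.*

Two limits as $\lambda\to\infty$ show how the formulas on and off the axis are joined. The first is the focal region, $\rho=b/\sqrt\lambda$ and $\tau=1+\zeta/\sqrt\lambda$ with $b$ and $\zeta$ bounded. There the two cones overlap, and

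$$
W=\frac{\lambda^{1/4}e^{i\pi/4}}{\sqrt{2\pi}}\int_0^\infty\frac{du}{\sqrt u}\,J_0(bu)\,e^{i(\zeta u-u^2/2)}+O(\lambda^{-1/4}).\tag{16}
$$

The second is $\tau\ge1+\delta$ with $\lambda\rho\log\tau$ bounded, where

$$
W=\frac i{\sqrt{\tau^2-1}}+J_0\Big(\frac{R_2}{4G}\log\tau\Big)\frac{e^{i\lambda(\tau-1-\log\tau)}}{\sqrt{\log\tau}}+O\big(\lambda^{-3/4}L^{-1/2}\big).\tag{17}
$$

The large oscillation is concentrated in a tube of radius $4G/\log\tau$. The shrinking of this tube explains why the limits $\rho\to0$ and $\tau\to\infty$ do not commute, as observed in [6].

### D. Other states: the fate of the large quantum gravity effects

Because the previous bounds are uniform in time, they can be used with an operator as the time argument.

**Theorem 3.** *Let $\Pi$ project onto the states with $\hat H_0\le M$. Then*

$$
\big\|\Pi\,[\hat C-C(t\hat\Omega)]\,\Pi\big\|\le3GtM^3.\tag{18}
$$

Take $R_2=0$ and fix $M$ and $t>R_1$. Inserting (17) and using $\hat\Omega=1-\epsilon\hat H_0+O(\epsilon^2)$, we find on these states

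$$
\hat C=\frac1{\sqrt{t^2-R_1^2}}+\frac{\sin\big[\lambda(\tau-1-\log\tau)-(t-R_1)\hat H_0\big]}{R_1\sqrt{\log\tau}}+O(G^{3/4}).
$$

The complex amplitude of the vacuum oscillation is therefore multiplied by the return amplitude $\langle e^{-i(t-R_1)\hat H_0}\rangle$ of the state.

A classical wave has $H_0$ of order $1/G$ and requires a separate analysis. Fix a nonzero bounded function $F$ of compact support, and let $\Phi$ be the normalized coherent state with $\hat A(k)\Phi=\epsilon^{-1/2}F(k)\Phi$. The corresponding classical field is

$$
\psi_F(R,T)=\int_0^\infty dk\,J_0(Rk)\big[F(k)e^{-ikT}+{\rm c.c.}\big].
$$

Put $m_n=\int_0^\infty dk\,k^n|F(k)|^2$ and

$$
T_j=e^{-m_1}t_j,\qquad T=T_2-T_1,\qquad V=m_2T^2+iT .
$$

**Theorem 4.** *For every $a<\frac14$, uniformly on compact subsets of $\{t_2>t_1,\ R_1>R_2\ge0\}$,*

$$
\langle\Phi|\hat C|\Phi\rangle=\Im\int_0^\infty dk\,J_0(R_1k)J_0(R_2k)\,e^{iTk-2GVk^2}-\frac T2\,\partial_T\psi_F(R_1,T_1)\,\partial_T\psi_F(R_2,T_2)+O(G^a).\tag{19}
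$$

*On compact subsets with $R_2>0$, any $a<\frac12$ is allowed.*

The first term is the free commutator at the redshifted time $T$, convolved with a Gaussian of complex variance $4GV$. The imaginary part of the variance is the dispersion already present in the vacuum. The real part comes from the energy fluctuations of the state.

Since $\Re V>0$, this term converges to the free commutator at every point off the cones, including points on the axis. The large oscillation is therefore absent for every such classical wave. The second term is independent of $G$ and in general does not vanish at spacelike separation. It is the term that the chain rule produces in the Poisson bracket of the classical fields $\psi(R,te^{-\epsilon H_0})$.

On the direct cone $T=R_1-R_2$, with $R_2>0$, the first term tends to the fraction

$$
\frac12-\frac{\arg V}{2\pi}\tag{20}
$$

of the free jump (Appendix I). This interpolates between the vacuum value $\frac14$ and the value $\frac12$ reached when $m_2T\gg1$.

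## III. Asymptotic analysis: Mathematical details

We write $f\lesssim g$ for $|f|\le cg$, with $c$ independent of the running parameters. The proofs use stationary and nonstationary phase for smooth amplitudes [18, Sec. 7.7], together with two lemmas for singular ones.

Call a function $A$ *admissible* if it has compact support and is smooth except at finitely many points $v_p$, near which

$$
A(v)=B_p(v)S_\mu(v-v_p)+\text{(smooth)}
$$

with $B_p$ smooth. Set $A_{p,k}=(\mu)_k(-i)^kB_p^{(k)}(v_p)/k!$. The estimates below are uniform over families in which the supports are bounded, the $v_p$ stay apart from one another, and the smooth functions have bounded derivatives of each order.

**Lemma 1** [19]. *For admissible $A$, $n\ge0$ and $|w|\ge\frac12$,*

$$
\tilde A(w)\equiv\frac1{2\pi}\int dv\,A(v)e^{-iwv}=\Theta(w)\sum_p\sum_{k<n}A_{p,k}\,e^{-iwv_p}w^{-\mu-k}+O(|w|^{-\mu-n}).
$$

Indeed, the transform of $S_\mu$ is $\Theta(w)w^{-\mu}$ for $w\neq0$. One convolves it with the rapidly decreasing transform of a localized $B_p$ and applies Taylor's theorem.

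**Lemma 2.** *Let $A$ be admissible, with all $v_p\ne0$. For $n\ge0$ and $\lambda\ge1$,*

$$
\sqrt{\frac\lambda{2\pi i}}\int dy\,e^{i\lambda y^2/2}A(y)=\sum_{m<n}\Big(\frac i{2\lambda}\Big)^m\frac{A^{(2m)}(0)}{m!}+\sum_p\sum_{k<2n}A_{p,k}\lambda^{\frac{1-\mu-k}2}\Lambda_{\mu+k,n}(-\sqrt\lambda\,v_p)+O\Big(\frac h{\lambda^n}\Big),
$$

*uniformly in the distance from the $v_p$ to the origin.*

*Proof.* Let $n=0$. The intervals $|y-v_p|\le\lambda^{-1/2}$ contribute $O(h)$, by taking absolute values. On their complement, the supremum and the total variation of $A$ are $O(h)$. The integral of $e^{i\lambda y^2/2}$ over any interval is $O(\lambda^{-1/2})$, so an integration by parts shows that the complement also contributes $O(h)$.

Let $n\ge1$. For $A=e^{iwy}$, the left side minus the first sum equals $q_n(w/\sqrt\lambda)$. Smoothing an admissible $A$ with a narrow Gaussian gives convergence in $L^1$, and convergence of all derivatives at the origin. The same difference for $A$ is therefore

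$$
\lim_{s\to0^+}\int dw\,\tilde A(w)\,e^{-sw^2}q_n(w/\sqrt\lambda).
$$

Write $\tilde A$ as the sum in Lemma 1 with $2n$ terms, plus a remainder $\mathcal R(w)$. After the substitution $w=\sqrt\lambda\,u$, the explicit terms give the functions $\Lambda_{\mu+k,n}$.

We have $\mathcal R\lesssim|w|^{1-\mu-2n}$ for $|w|\le1$ and $\mathcal R\lesssim|w|^{-\mu-2n}$ for $|w|\ge1$. Also $q_n(u)\lesssim\min(u^{2n},u^{2n-2})$. Hence

$$
\int dw\,|\mathcal R(w)\,q_n(w/\sqrt\lambda)|\lesssim\lambda^{-n}\!\int_0^1\!w^{1-\mu}dw+\lambda^{-n}\!\int_1^{\sqrt\lambda}\!w^{-\mu}dw+\lambda^{1-n}\!\int_{\sqrt\lambda}^\infty\!w^{-\mu-2}dw\lesssim\frac h{\lambda^n}.\qquad\square
$$

By dominated convergence, the remainder integral is continuous as a point $v_p$ crosses the origin. The left side is continuous too. This proves the cancellation of singularities stated in Theorem 1.

### A. Integral representation

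Expanding the exponential in (1) in powers of $e^{-k/\lambda}$ gives the series of [5],

$$
W=e^{i\lambda\tau}\sum_{n=0}^\infty\frac{(-i\lambda\tau)^n}{n!}\,U(in/\lambda).\tag{21}
$$

For $\tau>0$ it is equivalent to

$$
W=\int_{\mathcal C}d\sigma\,\mathcal K(\sigma)U(\sigma),\qquad\mathcal K(\sigma)=\frac\lambda{2\pi}e^{i\lambda\tau}\,\Gamma(i\lambda\sigma)(i\lambda\tau)^{-i\lambda\sigma}.\tag{22}
$$

Here $\mathcal C$ is the real line with a fixed smooth dent below the origin, contained in $|\sigma|\le\delta/8$. To check (22), close the contour with the upper semicircles $|\sigma|=(n+\frac12)/\lambda$. On them, the reflection and Stirling formulas give $\mathcal K=O(|\sigma|^{-1/2})$, while $U=O(|\sigma|^{-1})$. The arcs therefore do not contribute, and the residues reproduce (21).

Write $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z}\Gamma^*(z)$, so that $\Gamma^*(z)\sim\sum c_jz^{-j}$. This expansion can be differentiated termwise for $|\arg z|\le\pi/2$. On $\mathcal C$, with $-\pi\le\arg\sigma\le0$, we have

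$$
\mathcal K(\sigma)=\sqrt{\frac\lambda{2\pi i\sigma}}\;\Gamma^*(i\lambda\sigma)\,e^{i\lambda\phi(\sigma)},\qquad\phi'(\sigma)=\log\frac\sigma\tau.\tag{23}
$$

The only stationary point is $\sigma=\tau$. It meets a branch point of $U$ exactly on the light cones.

*The stationary phase series at $\sigma=\tau$ is the perturbation series (4).* To see this, substitute $w=e^{-k/\lambda}$ in Euler's integral for $\Gamma$. This shows that $\mathcal K$ is the Fourier transform of the exponential in (1), so for $f\in C_c^\infty(0,\infty)$

$$
\int d\sigma\,\mathcal K(\sigma)f(\sigma)=\int_{-\infty}^{\infty}dk\,\tilde f(k)\,e^{i\tau\lambda(1-e^{-k/\lambda})}.
$$

Use Taylor's theorem in $1/\lambda$ for $|k|\le\lambda$, and the rapid decay of $\tilde f$ elsewhere. The right side then has the expansion $\sum_n\lambda^{-n}p_n(\tau,-i\partial_\sigma)f|_{\sigma=\tau}$. The left side has its stationary phase expansion, whose coefficients are also differential operators applied to $f$ at $\tau$. By uniqueness of asymptotic series, the two sets of operators coincide.

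### B. Asymptotic behavior in $\lambda$

#### 1. $\tau\le\delta/2$

We insert the identity $U(iz)=\frac2\pi\int_0^\infty dk\,K_0(k)I_0(\rho k)\cos zk$ [17] in (21) and sum the series:

$$
W=\frac1\pi\int_0^\infty dk\,K_0(k)I_0(\rho k)\sum_{z=\pm ik}e^{i\tau\lambda(1-e^{-z/\lambda})}.
$$

Now $\lambda(1-e^{-z/\lambda})=z\int_0^1ds\,e^{-sz/\lambda}$. For $z=\pm ik$, its $j$th derivative with respect to $1/\lambda$ is bounded by $k^{j+1}$. The $N$th derivative of the exponential is thus $O((1+k)^{2N}e^{\tau k})$.

On the other hand, $K_0(k)I_0(\rho k)\lesssim(1+|\log k|)e^{-\delta k}$. Taylor's theorem can therefore be applied under the integral. Since $U(\sigma)=\frac2\pi\int_0^\infty dk\,K_0(k)I_0(\rho k)\cosh\sigma k$ for $|\sigma|<1-\rho$, the result is $W=W_N^{\rm pert}+O(\lambda^{-N})$.

#### 2. Negligible contributions for $\tau>\delta/2$

We split (22) with a smooth partition of unity. Three kinds of pieces contribute $O(\lambda^{-n}L^{-\mu})$ for every $n$.

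**i) The half-line $\sigma\le-\delta/4$.** Here $\mathcal K$ is $e^{i\lambda\tau}e^{-i\lambda\sigma\log\tau}$ times a function independent of $\tau$. That function and its derivatives are $O(e^{-\lambda|\sigma|})$. The piece is therefore exponentially small in $\lambda$.

For $\tau>4$ it is also a Fourier transform at frequency $\lambda\log\tau$. The singularities at $-x$ are of the type (3), because $U(-\sigma)=\overline{U(\sigma)}$ on the real line. Lemma 1 near these points, and an integration by parts on the tail, supply the factor $L^{-\mu}$.

**ii) The part of $\mathcal C$ with $|\sigma|\le\delta/3$.** Here $U$ is holomorphic. For $\sigma=|\sigma|e^{-i\theta}$ with $0\le\theta\le\pi$,

$$
\Im\phi=|\sigma|\Big[\sin\theta\Big(1+\log\frac\tau{|\sigma|}\Big)-\theta\cos\theta\Big]\ge0 .
$$

Moreover, $|\phi'|\gtrsim L$ and the higher derivatives of $\phi$ are bounded. Repeated integration by parts gives $O(\sqrt\lambda\,(\lambda L)^{-n})$ for every $n$.

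**iii) Dyadic pieces $\sigma\asymp D$ with $\sigma\ge5/2$ and $|\log(\sigma/\tau)|\ge0.1$.** Here $U^{(j)}=O(D^{-1-j})$ and $|\phi'|\gtrsim L_D\equiv1+|\log(D/\tau)|$. Rescaling $\sigma$ by $D$ and integrating by parts gives $O(\sqrt{\lambda/D}\,(\lambda DL_D)^{-n})$. Since $DL_D\gtrsim L$, the sum over $D$ satisfies the required bound.

#### 3. $\delta/2<\tau\le4$

The remaining piece carries a cut-off $\chi$ supported in $[\delta/4,6]$ and equal to one on $[\delta/3,5]$. Since $\phi''>0$, the map $\sigma\mapsto y$ is a diffeomorphism that depends smoothly on $\tau$.

We expand $\Gamma^*$ in (23) to $N$ terms. The term of order $\lambda^{-j}$ is the integral of Lemma 2 with

$$
A(y)=\chi(\sigma)\,a_j(\sigma)\,U(\sigma)\,\frac{d\sigma}{dy}.
$$

By (3), these functions are uniformly admissible. Their singular points are $y=-\eta_x$, and their coefficients $A_{p,k}$ are the $\beta_{x,j,k}$ of (6).

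Apply Lemma 2 with $n=N-j$ to the $j$th term, and with $n=0$ to the Stirling remainder. The derivatives at $y=0$ add up to the stationary phase series, which is $W_N^{\rm pert}$. The transition functions add up to (7), and the total error is $O(h\lambda^{-N})$.

#### 4. $\tau>4$

The stationary point is now separated from the cones. Near it we put $\sigma=\tau\sigma'$ with $0.8\le\sigma'\le1.25$. The phase is $\lambda\tau$ times a fixed function of $\sigma'$, and $U(\tau\sigma')$ is $O(1/\tau)$ together with all its $\sigma'$ derivatives. Stationary phase gives $W_N^{\rm pert}+O(\tau^{-1}(\lambda\tau)^{-N})$.

What is left is supported in $[\delta/4,3]$, and we divide it into one piece for each $x$. The coordinate

$$
v=\frac{\phi(x)-\phi(\sigma)}{\ell_x}=\sigma-x-\frac{\sigma\log(\sigma/x)-\sigma+x}{\ell_x}
$$

has uniformly bounded derivatives there, and $dv/d\sigma=\log(\tau/\sigma)/\ell_x$ is bounded away from zero.

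The $j$th Stirling term of the piece equals $\lambda^{-j}\sqrt{2\pi\lambda}\,e^{i\zeta_x^2/2-i\pi/4}\tilde A(\lambda\ell_x)$, where $A=\chi a_jU\,d\sigma/dv$ is uniformly admissible. Apply Lemma 1 with $n=N-j$, and with $n=0$ to the Stirling remainder. This gives (8) with error $O(\lambda^{1/2-\mu-N}\ell_x^{-\mu})$. Since $\ell_x\asymp L$ and $\mu\ge\frac12$, the proof of (9) is complete.

#### 5. The lowest order formula

To obtain (11), split the integral (5) smoothly at $u\asymp1$. Near $u=0$ the amplitude is $u^{2-\nu}$ times a smooth function, and it contributes $O(|\zeta|^{\nu-3})$. In the rest, the only stationary point is $u=\zeta$, which exists for $\zeta>0$ and gives the first term of (11). The function $\Lambda_{\mu+1,1}$ is bounded because its integral converges absolutely. Hence $\Lambda_{\mu+1,1}(\zeta)\lesssim(1+|\zeta|)^{\mu-2}$.

Now take $N=1$. In the range of (7), $d\sigma/dy=\eta_x/\ell_x$ at $\sigma=x$, so

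$$
\beta_{x,0,0}=u_x(x)\,x^{-1/2}(\eta_x/\ell_x)^\mu .
$$

The term $k=0$ is the one displayed in (10), and the term $k=1$ is included in its error.

In the other two ranges, $|\eta_x|$ and $|\ell_x|$ are bounded below. By (11), the displayed term then differs from $\mathcal E_x$ by $O(\lambda^{-1}|\ell_x|^{-\mu})$. This proves (10).

### C. Uniformity in $\rho$

Neumann's addition theorem gives $J_0(k)J_0(\rho k)=\frac1\pi\int_0^\pi d\theta\,J_0(rk)$. The improper $k$ integral converges uniformly for $1-\rho\le r\le1+\rho$, so

$$
W(\lambda,\rho,\tau)=\frac1\pi\int_0^\pi\frac{d\theta}r\,W\Big(\lambda r,0,\frac\tau r\Big).\tag{24}
$$

We apply (9) under the integral, using $\lambda r\ge1$ and $\log(2+\tau/r)\gtrsim L$. The error is bounded by a constant times

$$
\lambda^{1/4-N}L^{-1/2}\int_0^\pi d\theta\,r^{-N-3/4}.
$$

Since $r^2\gtrsim(1-\rho)^2+\rho\theta^2$, the integral is $O((1-\rho)^{1/4-N})$. This proves Theorem 2.

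In the focal region, the variable $\zeta_1$ of the integrand in (24) equals $\zeta+b\cos\theta+O(\lambda^{-1/2})$. Averaging the integral form of (12), given in Appendix I, yields (16).

For (17), insert (10) and (11) in (24). The phase of the oscillating term is

$$
\lambda\Big(\tau-r-r\log\frac\tau r\Big)=\lambda(\tau-1-\log\tau)+\lambda\rho\cos\theta\,\log\tau+O(1/\lambda),
$$

and the average over $\theta$ produces the Bessel function.

### D. Other states

The basic relation is $\hat A(k)\hat\Omega=[1-\epsilon E(k)]\hat\Omega\hat A(k)$. With $E=E(k)$ and $E'=E(k')$, it gives the commutators of [5] in normal-ordered form:

$$
[\hat A_E(k,t_1),\hat A_E^\dagger(k',t_2)]=\delta(k-k')e^{itE\hat\Omega}+\hat A^\dagger(k')\,e^{i(t_2E'-t_1E)\hat\Omega}\big(e^{-i\epsilon tEE'\hat\Omega}-1\big)\hat A(k),
$$

$$
[\hat A_E(k,t_1),\hat A_E(k',t_2)]=e^{-i(t_1E+t_2E')\hat\Omega}\big(e^{i\epsilon t_2EE'\hat\Omega}-e^{i\epsilon t_1EE'\hat\Omega}\big)\hat A(k)\hat A(k').
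$$

Integrate these against $J_0(R_1k)J_0(R_2k')$. Denote the resulting $\hat A^\dagger\hat A$ and $\hat A\hat A$ terms by $Z_1$ and $Z_2$, and let $Z=Z_1+Z_2$. Then

$$
\hat C=C(t\hat\Omega)+\frac{Z-Z^\dagger}{2i}.\tag{25}
$$

The cut-off can be removed from the first term in operator norm, because (1) converges uniformly for bounded times.

#### 1. Bounded energy

The functions of $\hat\Omega$ in $Z_1$ and $Z_2$ have norm at most $\epsilon tkk'$. Let $\Psi=\Pi\Psi$ be a unit vector. Then $\hat A(k)\Psi=0$ for $k>M$, and $\hat A(k)\hat A(k')\Psi=0$ for $k+k'>M$. The Cauchy-Schwarz inequality gives

$$
\int dk\,k\,\|\hat A(k)\Psi\|\le\frac M{\sqrt2}\|\hat H_0^{1/2}\Psi\|,\qquad\iint dk\,dk'\,kk'\,\|\hat A(k)\hat A(k')\Psi\|\le\frac{M^2}{\sqrt{24}}\|\hat H_0\Psi\|.
$$

Therefore $\|\Pi Z\Pi\|\le\epsilon tM^3(\frac12+\frac1{\sqrt{24}})\le3GtM^3$, which proves Theorem 3.

#### 2. Coherent states

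In the state $\Phi$, the nonnegative observable $X=\epsilon\hat H_0$ has characteristic function

$$
\langle e^{i\vartheta X}\rangle=\exp\Big[\frac1\epsilon\int_0^\infty dk\,(e^{i\epsilon\vartheta k}-1)|F(k)|^2\Big].\tag{26}
$$

Its cumulants are $\epsilon^{n-1}m_n$. In particular, $\langle g(X)\rangle=g(m_1)+O(\epsilon)$ whenever $g''$ is bounded on $[0,\infty)$.

In $\langle Z\rangle$, each $\hat A$ can be replaced by $F/\sqrt\epsilon$, so $k$ and $k'$ are bounded. Expand the differences of exponentials to first order in $\epsilon$, and put $w_j=\int dk\,kJ_0(R_jk)F(k)e^{-ikT_j}$. We obtain

$$
\langle Z\rangle=iT\,w_1(w_2-\bar w_2)+O(\epsilon).
$$

Since $\partial_T\psi_F(R_j,T_j)=2\Im w_j$, the imaginary part is the second term of (19).

The first term of (25) has expectation value

$$
\Im\int_0^\infty dk\,J_0(R_1k)J_0(R_2k)\,f(tE(k)),\qquad f(\omega)=\langle e^{i\omega e^{-X}}\rangle .
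$$

Let $k_*=\epsilon^{-1/2-s}$ with $s>0$ small. Appendix II shows that the range $k\ge k_*$ contributes $O(\epsilon^n)$ for every $n$. The same is true of the Gaussian integral in (19), because $\Re V$ is bounded below.

For $k\le k_*$ we linearize $e^{-X}$ at $m_1$. The Taylor remainder is at most $(X-m_1)^2/2$, so with $\vartheta=\omega e^{-m_1}$,

$$
f(\omega)=e^{i\vartheta}\langle e^{-i\vartheta(X-m_1)}\rangle+O(\epsilon\omega)=e^{i\vartheta-\epsilon m_2\vartheta^2/2}+O(\epsilon\omega+\epsilon^2\omega^3).
$$

The last step uses (26) and the inequality $|e^z-e^{z'}|\le|z-z'|$ for $\Re z,\Re z'\le0$. Since $E(k)=k-\epsilon k^2/2+O(\epsilon^2k^3)$, it follows that

$$
f(tE(k))=e^{iTk-\epsilon Vk^2/2}+O(\epsilon k+\epsilon^2k^3).
$$

The product of Bessel functions is $O(k^{-1/2})$, and it is $O(k^{-1})$ if $R_2$ is bounded away from zero. Integrating the error over $[0,k_*]$ gives $O(\epsilon^{1/4-7s/2})$ and $O(\epsilon^{1/2-3s})$, respectively. As $s$ is arbitrary, Theorem 4 follows.

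## IV. Conclusions and comments

The separate semiclassical regimes found in [6] are limits of a single expansion, valid to all orders and with a remainder that is uniform in time. The divergences of perturbation theory on each light cone are cancelled by explicit transition functions. These functions also generate the nonperturbative oscillations inside the cones, and they fix the width, shape and height of the smeared cones.

The large effect on the axis is fragile in two ways. In the vacuum it occupies a tube of Planckian radius. In other states it is weighted by a return amplitude, and it disappears in coherent states of classical amplitude. For those states the limit $G\to0$ away from the cones is the classical Poisson bracket, including its nonlocal term.

Some limitations remain. The strip $|R_1-R_2|<4G$, which contains the true singularity at $R_1=R_2$, is not covered by Theorems 1 and 2. At fixed Planckian radii, the late-time formulas of [6] are still the appropriate ones. We have not computed the constants in (9) and (15), and we do not claim that the error exponents in Theorem 4 are optimal.

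## Appendix I

We derive the profiles of Sec. II B. Near a cone,

$$
\eta_x=\frac{\tau-x}{\sqrt x}\,[1+O(\tau-x)],\qquad\frac{\eta_x}{\ell_x}=\sqrt x\,[1+O(\tau-x)].
$$

For bounded $\zeta=\zeta_x$, the error in (10) is $O(\lambda^{-\mu/2})$. When $\rho>0$, the other cone contributes $O(\lambda^{-1/2})$, by (11).

**Axis.** We have $\Lambda_{1/2,1}(\zeta)=\int_0^\infty du\,u^{-1/2}e^{i(\zeta u-u^2/2)}-S_{1/2}(\zeta)$. In (10), the last term cancels $U(\tau)$ up to $O(|\tau-1|^{1/2})$. Hence

$$
W=\frac{\lambda^{1/4}e^{i\pi/4}}{\sqrt{2\pi}}\int_0^\infty\frac{du}{\sqrt u}\,e^{i(\zeta u-u^2/2)}+O(\lambda^{-1/4}).
$$

The integral representation of $D_{-1/2}$ [17] turns this into (12). At $\zeta=0$ the integral equals $2^{-3/4}\Gamma(1/4)e^{-i\pi/8}$.

**Direct cone.** Here $\Im U=\Theta(\tau-x)/(2\sqrt\rho)+O(\tau-x)$, and

$$
\Im\Lambda_{1,1}(\zeta)=\int_0^\infty\frac{du}u\sin\Big(\zeta u-\frac{u^2}2\Big)-\frac\pi2\,{\rm sgn}\,\zeta .
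$$

The jumps cancel, and (13) follows. Its value at $\zeta=0$ comes from $\int_0^\infty du\,u^{-1}\sin(u^2/2)=\pi/4$.

**Reflected cone.** Between the cones, $\Im U=P_{-1/2}(\xi)/(2\sqrt\rho)$, and $\pi P_{-1/2}(\xi)\simeq\log[32/(1+\xi)]$ as $\xi\to-1$. Together with (3), this gives on both sides of the cone

$$
\Im U=\frac1{2\pi\sqrt\rho}\log\frac{32\rho}{(1+\rho)|\tau-x|}+O\big((\tau-x)\log|\tau-x|\big).
$$

Now $u_x(x)=i/(2\pi\sqrt\rho)$, so (10) involves $\Re\Lambda_{1,1}$. This equals the integral in (14) plus

$$
\int_0^\infty\frac{du}u\Big(\cos\frac{u^2}2-\cos\zeta u\Big)=\log|\zeta|+\frac{\gamma_E+\log2}2 .
$$

Adding the logarithms gives (14).

**Coherent states.** Let $T=R_1-R_2$. If $V$ is replaced by $|V|$ in (19), the first term becomes a symmetric Gaussian average of the free commutator. It tends to half of the jump $1/(2\sqrt{R_1R_2})$.

In the difference between the integrals with $V$ and with $|V|$, insert

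$$
J_0(R_1k)J_0(R_2k)=\frac{\cos[(R_1-R_2)k]+\sin[(R_1+R_2)k]}{\pi k\sqrt{R_1R_2}}+O(k^{-2}).
$$

The remainder contributes $O(\sqrt G)$. After the substitution $u=\sqrt{2G}\,k$, the oscillating terms vanish in the limit by the Riemann-Lebesgue lemma. The one that does not oscillate gives

$$
\frac1{2\pi\sqrt{R_1R_2}}\int_0^\infty\frac{du}u\big(e^{-Vu^2}-e^{-|V|u^2}\big)=-\frac{i\arg V}{4\pi\sqrt{R_1R_2}},
$$

which proves (20).

## Appendix II

We bound the contribution of $k\ge k_*$ in Sec. III D. In that range $tk_*/2\le\omega\le t/\epsilon$. We first show that $f(\omega)=O(\epsilon^n)$ there for every $n$.

Let $\chi$ be smooth, equal to one for $|X-m_1|\le1$, and zero for $|X-m_1|\ge2$. The central moments of $X$ of order $2n$ are $O(\epsilon^n)$. By Markov's inequality, inserting $\chi(X)$ in $f$ changes it by $O(\epsilon^n)$. Now write

$$
\chi(X)e^{i\omega e^{-X}}=\int d\vartheta\,g(\vartheta)e^{i\vartheta X},\qquad\kappa=\tfrac12e^{-m_1-2}.
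$$

The Plancherel and Cauchy-Schwarz relations give $\|g\|_{L^1}=O(\omega)$. For $|\vartheta|\le\kappa\omega$, the phase $\omega e^{-X}-\vartheta X$ has derivative at least $\kappa\omega$ in modulus on the support of $\chi$. Hence $g=O(\omega^{-n})$ there, for every $n$.

For $|\vartheta|\ge\kappa\omega$ we use

$$
\int_0^\infty dk\,(1-\cos vk)|F(k)|^2\gtrsim\min(v^2,1).
$$

This holds for small $v$ because $m_2>0$, for large $v$ by the Riemann-Lebesgue lemma, and in between by continuity and positivity. Equation (26) then gives

$$
|\langle e^{i\vartheta X}\rangle|\le e^{-c\min(\epsilon\vartheta^2,\,1/\epsilon)}\le e^{-c'\epsilon^{-2s}}
$$

with $c,c'>0$. The two ranges of $\vartheta$ together prove the claim.

The interval $k_*\le k\le\epsilon^{-2}$ therefore contributes $O(\epsilon^n)$ for every $n$. For larger $k$ we replace $f(tE(k))$ by $f(t/\epsilon)$. The error is at most $(t/\epsilon)e^{-\epsilon k}$, whose integral is exponentially small. Finally, the addition theorem shows that $\int_{\epsilon^{-2}}^\infty dk\,J_0(R_1k)J_0(R_2k)=O(1/(R_1-R_2))$, and $f(t/\epsilon)=O(\epsilon^n)$. This completes the estimate.
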